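\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem}
\setlist[enumerate,1]{label=(\roman*),ref=\roman*}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Homeo}{\mathrm{Homeo}_0(\R)}
\newcommand{\Cent}{\mathrm{Cent}}
\newcommand{\ncl}[1]{\langle\langle #1\rangle\rangle}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[teo]{Definition}
\newtheorem{ejm}[teo]{Example}

\title{Ascendant subgroups, extensions, and classifiable actions on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cC$ be the class of countable groups whose minimal actions on the line are classified up to conjugacy by a Borel invariant. Brum, Gilabert Vio and Matte Bon proved that a finitely generated group $G$ is in $\cC$ if $H$ and $G/\ncl{H}$ are, for some commensurated subgroup $H$. We show that it suffices for $H$ to be joined to $G$ by a transfinite ascending chain of subgroups, each commensurated in the next. In particular $H$ may be any subnormal subgroup. We then settle the extension problem without finite generation. The class $\cC$ is not closed under extensions, and it omits a metabelian group. We characterize, in terms of actions on trees, the countable groups $Q$ such that every extension of a group in $\cC$ by $Q$ is in $\cC$, and we solve the same problem for split extensions.
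\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
Minimal actions of a countable group on the circle are classified by the bounded Euler class \cite{Ghys}. Whether a complete invariant exists on the line depends on the group. Brum, Gilabert Vio and Matte Bon \cite{BGM} introduced the class $\cC$ of countable groups $G$ for which conjugacy of minimal actions $G\to\Homeo$ is smooth, meaning that its classes are the fibers of a Borel map to a standard Borel space. This class contains the abelian groups and is closed under quotients. It does not contain the free group $F_2$.

The first main result of \cite{BGM} is a stability theorem. It states that if $G$ is \emph{finitely generated}, $H\le G$ is \emph{commensurated}, and both $H$ and the quotient $G/\ncl H$ by its normal closure lie in $\cC$, then $G\in\cC$ \cite[Theorem A]{BGM}. One cannot iterate this statement along a subnormal series, because the intermediate terms need not be finitely generated. The natural remedy would be to prove that $\cC$ is closed under extensions. We show that this is false and determine exactly the quotients for which it fails. We also show that, for finitely generated groups, the iterated statement is true nonetheless, even along transfinite chains.

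\subsection{Main results}

\begin{defn}
A subgroup $H\le G$ is \emph{c-ascendant} if there are an ordinal $\alpha$ and an increasing chain of subgroups $(H_\beta)_{\beta\le\alpha}$ such that $H_0=H$, $H_\alpha=G$, each $H_\beta$ with $\beta<\alpha$ is commensurated in $H_{\beta+1}$, and $H_\lambda=\bigcup_{\beta<\lambda}H_\beta$ for limit ordinals $\lambda$. We call $(H_\beta)$ a \emph{c-series} from $H$ to $G$.
\end{defn}

Commensurated, subnormal and ascendant subgroups are all c-ascendant. Each case of the next theorem contains \cite[Theorem A]{BGM}.

\begin{thmA}\label{A}
Let $G$ be a countable group and $H\le G$ a subgroup such that $H$ and $G/\ncl H$ are in $\cC$. Then $G\in\cC$ in each of the following cases:
\begin{enumerate}
\item\label{A1} $G$ is finitely generated and $H$ is c-ascendant;
\item\label{A2} $H$ is commensurated, and $G$ is generated by $H$ and a finite set.
\end{enumerate}
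\end{thmA}

\begin{cor}\label{cor:A}\
\begin{enumerate}
\item\label{c1} Let $G$ be finitely generated, with a c-series $(H_\beta)$ from $\{e\}$ to $G$. If the quotient of each $H_{\beta+1}$ by the normal closure of $H_\beta$ in $H_{\beta+1}$ is in $\cC$, then $G\in\cC$.
\item\label{c2} If $Q\in\cC$ is finitely generated and non-trivial, then $K\wr Q\in\cC$ for every countable group $K$.
\item\label{c3} Let $H\in\cC$. Every HNN-extension of $H$ along an isomorphism between finite-index subgroups is in $\cC$, and so is every amalgam $H*_LH'$ in which $L$ has finite index in both factors.
\end{enumerate}
\end{cor}

In \cite{BGM}, item \eqref{c1} is obtained for finite series of normal subgroups of $G$, item \eqref{c2} for finitely generated $K\in\cC$, and item \eqref{c3} for finitely generated groups.

Case \eqref{A1} of Theorem \ref{A} cannot be reduced to the normal case by enlarging or shrinking $H$. Indeed, it can happen that $\ncl H\notin\cC$ and that $H$ contains no non-trivial commensurated subgroup of $G$. The statement becomes false for descending chains. In case \eqref{A2} it is not enough that $G/\ncl H$ be finitely generated, or even trivial. These examples are in Section \ref{sec:examples}.

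\subsection{Beyond finite generation: the extension problem}
By a \emph{directed tree} we mean a non-empty partially ordered set with no maximal element, in which any two elements have an upper bound and the elements above any given one form a chain. An action by automorphisms on a directed tree is \emph{focal} if every orbit is cofinal. It is \emph{locally bounded} if every orbit of every finitely generated subgroup has an upper bound. A finitely generated group has no action with both properties, and this is exactly the part of finite generation that matters.

\begin{thmA}\label{B}
For a countable group $Q$, the following are equivalent:
\begin{enumerate}
\item\label{B1} for every exact sequence $1\to N\to G\to Q\to1$ with $N\in\cC$, we have $G\in\cC$;
\item\label{B2} $Q\in\cC$, and $Q$ has no locally bounded focal action on a directed tree.
\end{enumerate}
\end{thmA}

For split extensions the obstruction can be read on the line, and one extension detects it. Write $\Z^{(\infty)}$ for the free abelian group of countably infinite rank.

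\begin{thmA}\label{C}
For a countable group $Q$, the following are equivalent:
\begin{enumerate}
\item\label{C1} every semidirect product $N\rtimes Q$ with $N\in\cC$ is in $\cC$;
\item\label{C2} $\Z^{(\infty)}\wr Q\in\cC$;
\item\label{C3} $Q\in\cC$, and every action of $Q$ on $\R$ without global fixed points has a minimal set.
\end{enumerate}
\end{thmA}

\begin{cor}\label{cor:B}
The class of groups $Q$ satisfying the conditions of Theorem \ref{B} is closed under extensions. It contains all finitely generated groups in $\cC$ and all countable torsion groups. It contains a countable abelian group if and only if that group has finite torsion-free rank. Moreover, the metabelian group $\Z^{(\infty)}\wr\Z^{(\infty)}$ is not in $\cC$.
\end{cor}

For comparison, finitely generated solvable groups are in $\cC$ \cite{BGM}. The groups outside $\cC$ exhibited in \cite{BGM} contain $F_2$ or Thompson's group $F$, which has since been shown to be non-amenable \cite{OAI,KL}. Our metabelian example is infinitely generated, so it does not address the question in \cite{BGM} about finitely generated amenable groups.

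\subsection{On proofs}
By a criterion from \cite{BGM}, a group is outside $\cC$ exactly when it has what we call a recurrent action. All our positive results follow from Theorem \ref{teo:structure}, which lists the ways in which a c-ascendant subgroup can behave in such an action.

For a commensurated subgroup, the irreducible wandering intervals of \cite{BMRT} are permuted by the whole group. This fails for subnormal subgroups. The main new step is Proposition \ref{prop:compatible}, which shows that the irreducible wandering intervals of two different c-ascendant subgroups never cross, and controls how the stabilizer of one moves the others. Its proof is an induction along the series, in the manner of Gruenberg's work on ascendant subgroups \cite{Gru}. From there we aim at the same contradiction as \cite{BGM}: near infinity, an element of the subgroup cannot move points further than the generators do.

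The counterexamples for Theorem \ref{C} use Plante's lexicographic actions of wreath products (\cite{Plante}, see also \cite[Example 8.1.8]{BMRT}). Theorem \ref{B} needs a different construction, since $Q$ need not preserve a planar order on the tree. We use a group with almost prescribed local actions, in the spirit of \cite{LB}, and arrange that its kernel has no minimal proximal action at all.

\subsection{Organization of the article}
Section \ref{sec:prelim} contains background, and Section \ref{sec:asc} proves the non-crossing result. Theorem \ref{A} is proved in Section \ref{sec:stab}, and Theorems \ref{B} and \ref{C} in Section \ref{sec:ext}. Section \ref{sec:examples} gives examples.

\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Conventions}
Actions on $\R$ are by elements of $\Homeo$, the group of increasing homeomorphisms. An \emph{interval} of $\R$ is open and non-empty, and may be unbounded. We write $I\Subset J$ if $\overline I$ is a compact subset of $J$. Two intervals $I,J$ are \emph{unlinked} if they are equal, or disjoint, or $I\Subset J$, or $J\Subset I$. For $A\le\Homeo$, we write $A_I$ for the setwise stabilizer of $I$ in $A$, and $\Cent(A)$ for the centralizer of $A$ in $\Homeo$. A finite-index subgroup of $A$ has the same fixed points as $A$.

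Conjugates of c-ascendant subgroups are c-ascendant, and so are their commensurated subgroups and all terms of a c-series. The notion also passes to homomorphic images.

\subsection{Actions on the line}
A countable group $A\le\Homeo$ is \emph{irreducible} if it has no global fixed point. A \emph{minimal set} is a minimal non-empty closed invariant set. We use the following classical facts; see \cite[Section 2.1]{BGM} and \cite{DNR}.
\begin{itemize}
\item An irreducible group has a minimal set if and only if it is cocompact, and then every non-empty closed invariant set contains one. A minimal set is either a closed discrete orbit, or perfect and unique.
\item The centralizer of a minimal group acts freely. It is trivial, infinite cyclic, or conjugate to the group of all translations. It is trivial exactly when the action is proximal.
\item The group $A$ is minimal and proximal if and only if, for all bounded intervals $I,J$, there is $a\in A$ with $aI\supseteq J$.
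\end{itemize}

\begin{lema}\label{lem:fi}
Let $A$ be irreducible with a non-discrete minimal set $\Lambda$, and let $A_0\le A$ have finite index. Then $\Lambda$ is the unique minimal set of $A_0$. If $\Lambda=\R$, then $\Cent(A_0)=\Cent(A)$.
\end{lema}

\begin{proof}
We may assume that $A_0$ is normal. It is irreducible and cocompact, so it has a minimal set $\Lambda_0\subseteq\Lambda$. The finitely many $A$-translates of $\Lambda_0$ cover $\Lambda$, so $\Lambda_0$ is not discrete. It is therefore unique and $A$-invariant, hence equal to $\Lambda$.

If $\Lambda=\R$, then $\Cent(A_0)$ acts freely, so it is totally ordered by pointwise comparison. The finite group $A/A_0$ acts on it by conjugation and preserves this order, so it acts trivially.
\end{proof}

\subsection{Wandering intervals}
An interval $I$ is \emph{wandering} for $A$ if each $aI$, $a\in A$, is equal to $I$ or disjoint from it. We call $I$ a \emph{block} of $A$ if moreover $A_I$ has no fixed point in $I$. For instance, the components of the support of $A$ are blocks. The bounded blocks are the irreducible wandering intervals of \cite{BMRT}.

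\begin{lema}[{\cite[Lemma 8.3.2]{BMRT}}]\label{lem:cover}
If $A$ is irreducible and has no minimal set, then every compact subset of $\R$ lies in a bounded block of $A$.
\end{lema}

\begin{lema}\label{lem:blocks}
Let $A\le\Homeo$.
\begin{enumerate}
\item\label{b1} A wandering interval that contains an endpoint of a block contains that block.
\item\label{b2} Any two blocks of $A$ are unlinked.
\item\label{b3} A finite-index subgroup of $A$ has the same blocks as $A$.
\end{enumerate}
\end{lema}

\begin{proof}
\eqref{b1} If a wandering interval $J$ contains an endpoint of a block $I$, then $A_I$ preserves $J$. So $I$ contains no endpoint of $J$, and $I\subseteq J$.

\eqref{b2} If two distinct blocks meet, then one of them, $J$, contains an endpoint of the other, $I$. Thus $I\subsetneq J$. If they shared an endpoint, finite or not, then $A_J$ would preserve $I$ and so fix a point of $J$. Hence $I\Subset J$.

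\eqref{b3} A block of a group is a block of each of its finite-index subgroups. It therefore suffices to show that a block $I$ of a finite-index normal subgroup $A_0$ is wandering for $A$. For $a\in A$, the blocks $I$ and $aI$ of $A_0$ are unlinked. A strict inclusion between them would persist for all positive powers of $a$, and one of these lies in $A_0$. This is impossible.
\end{proof}

\subsection{Recurrent actions}
A sequence $(f_n)$ in $\Homeo$ \emph{almost centralizes} an action $\varphi$ of $G$ if $f_n\varphi(g)f_n^{-1}\to\varphi(g)$ pointwise for each $g\in G$. We call $\varphi$, or its image, \emph{recurrent} if it is minimal and proximal, and is almost centralized by a sequence $(f_n)$ such that $(f_n^{-1}(x))_n$ is unbounded for every $x\in\R$. In these terms the criterion of \cite{BGM} reads as follows.

\begin{teo}[{\cite[Section 3.3]{BGM}}]\label{teo:crit}
For a countable group $G$, the following are equivalent:
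\begin{enumerate}
\item $G\in\cC$;
\item every sequence that almost centralizes a minimal proximal action of $G$ converges to the identity;
\item $G$ has no recurrent action.
\end{enumerate}
\end{teo}

A subgroup of a recurrent group is recurrent as soon as it is minimal and proximal. Call $g\in\Homeo$ a \emph{dilation} if there is $R>0$ such that $g(y)>y$ for $y\ge R$ and $g(y)<y$ for $y\le-R$.

\begin{lema}\label{lem:rec}
Let $G\le\Homeo$ be recurrent. For all $g_1,h_1,\dots,g_k,h_k\in G$, the set $\{y: g_i(y)<h_i(y)\text{ for all }i\}$ is empty or unbounded. Moreover, $G$ contains no dilation.
\end{lema}

\begin{proof}
If the set contains $x$, then it contains $f_n^{-1}(x)$ for all large $n$. Suppose that $g\in G$ is a dilation with constant $R$. Choose $t\in G$ with $t(-R)>R$ and put $h=tgt^{-1}$. Then $\{y:h(y)<y<g(y)\}$ contains $R$ and is bounded, a contradiction.
\end{proof}

\section{Actions on the line and c-ascendant subgroups}\label{sec:asc}

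In this section $G$ is a countable subgroup of $\Homeo$. Recurrence is not assumed.

\subsection{Expansion}
We say that $A\le G$ \emph{expands $I$ in $W$} if $I\Subset W$ are intervals and every compact subset of $W$ lies in $aI$ for some $a\in A_W$. In that case $I$ is not wandering for $A$, and $A$ expands in $W$ every interval $I'$ with $I\subseteq I'\Subset W$.

Every finite-index subgroup $A_0$ of $A$ then also expands $I$ in $W$. Indeed, write $A_W=\bigcup_{i=1}^k t_i(A_0)_W$. Given a compact set $D\subseteq W$, choose $a=t_ia_0$ in $A_W$ with $aI\supseteq\bigcup_jt_jD$. Then $a_0I\supseteq D$.

\begin{lema}\label{lem:descent}
Let $A$ be c-ascendant in $G$, and suppose that $A$ expands $J$ in $W$. If $I\Subset W$ and $gI\supseteq J$ for some $g\in G_W$, then $A$ expands $I$ in $W$.
\end{lema}

\begin{proof}
Let $(H_\beta)$ be a c-series from $A$ to $G$, and let $\beta$ be least such that $H_\beta$ contains an element $g$ as in the statement. It suffices to show that $\beta=0$. Otherwise $\beta=\gamma+1$. The group $A\cap gH_\gamma g^{-1}$ has finite index in $A$, so it contains an element $a$ preserving $W$ with $aJ\supseteq gJ$. Then $g^{-1}ag$ lies in $H_\gamma$, preserves $W$, and satisfies $g^{-1}agI\supseteq g^{-1}aJ\supseteq J$. This contradicts the choice of $\beta$.
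\end{proof}

\begin{lema}\label{lem:hull}
Let $A\le G$, and let $J=(r,s)$ be an interval that is not wandering for $A$ and whose $A$-translates are pairwise unlinked. Let $W=(u,v)$ be the union of the translates that contain $J$. Then $W$ is the smallest wandering interval containing $J$, and $A$ expands $J$ in $W$. If $W$ is not a block, then $A$ has blocks $(u,x_-)$ and $(x_+,v)$ with
\[u<r<x_-\le x_+<s<v.\]
\end{lema}

\begin{proof}
The translates containing $J$ form a chain, and one of them contains $J$ compactly. Any translate that meets $W$ is comparable with a member of the chain, so it lies in $W$. Thus $W$ is a component of $\bigcup_{a\in A}aJ$, and it is wandering. An element $a\in A$ with $aJ\supseteq J$ preserves every wandering interval containing $J$. This gives both the minimality of $W$ and the expansion.

By expansion, the fixed points of $A_W$ in $W$ lie in $J$, so they form a compact set. If it is non-empty, let $x_-$ and $x_+$ be its minimum and maximum. Since $W$ is wandering, $(u,x_-)$ and $(x_+,v)$ are blocks.
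\end{proof}

\subsection{Blocks of c-ascendant subgroups do not cross}

\begin{defn}
Subgroups $A,B\le G$ are \emph{compatible} if, for every block $W$ of $A$ and every block $V$ of $B$:
\begin{itemize}
\item[(U)] $V$ and $W$ are unlinked;
\item[(S)] if $A$ expands $V$ in $W$, then $B_V$ preserves $W$; and if $B$ expands $W$ in $V$, then $A_W$ preserves $V$.
\end{itemize}
\end{defn}

Every subgroup is compatible with itself: (U) is Lemma \ref{lem:blocks}\eqref{b2}, and (S) is vacuous. Blocks, expansion and fixed points are unchanged on passing to finite-index subgroups. So if $A_0\le A$ and $B_0\le B$ have finite index, then $A,B$ are compatible if and only if $A_0,B_0$ are.

\begin{lema}\label{lem:join}
Let $A,B$ be c-ascendant in $G$. Suppose that $A$ is compatible with $bAb^{-1}$ for every $b\in B$, and that $B$ is compatible with $aBa^{-1}$ for every $a\in A$. Then $A$ and $B$ are compatible.
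\end{lema}

\begin{proof}
The hypothesis is symmetric in $A$ and $B$, so each step below also holds with their roles exchanged.

\emph{Step 1: condition \textup{(S)}.} Let $W,V$ be blocks of $A,B$ respectively, with $A$ expanding $V$ in $W$. Suppose that $bW\ne W$ for some $b\in B_V$. The intervals $W$ and $bW$ are unlinked and both contain $V$. After inverting $b$ if necessary, $W\Subset bW$. Put $W_\infty=\bigcup_{n\ge0}b^nW$.

For $n\ge1$, the group $b^nAb^{-n}$ expands $b^nV=V$, and hence $W$, in its block $b^nW$. It is compatible with $A$, so $A_W$ preserves $b^nW$. Therefore $A_W$ preserves $W_\infty$. Now $B$ expands $b^{-1}W$ in $W_\infty$, by means of the powers of $b$. Since $b^{-1}W\Subset W$, some $a\in A_W$ satisfies $aV\supseteq b^{-1}W$. By Lemma \ref{lem:descent}, $B$ expands $V$ in $W_\infty$. This is impossible, as $V$ is wandering for $B$.

\emph{Step 2: if a block $I$ of $A$ is strictly contained in a block $J$ of $B$, then $I\Subset J$.} Otherwise $I$ and $J$ share one endpoint, possibly infinite, and some $b\in B_J$ moves the other endpoint of $I$. Then $I$ and $bI$ are not unlinked, contrary to the hypothesis.

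\emph{Step 3: blocks do not cross.} Suppose that $I=(p,q)$ is a block of $A$ and $J=(r,s)$ is a block of $B$, with $p<r<q<s$. The $A$-translates of $J$ are pairwise unlinked by hypothesis. The interval $J$ is not wandering for $A$, because $A_I$ fixes $q$ and moves $r$. Let $W$ be given by Lemma \ref{lem:hull}.

We claim that $W$ is a block of $A$. If not, consider the blocks $(u,x_-)$ and $(x_+,v)$ from that lemma, and choose $b\in B_J$ with $b(x_-)>x_+$. Then $b(u)<r<x_+<b(x_-)<s<v$. So the block $(b(u),b(x_-))$ of $bAb^{-1}$ crosses the block $(x_+,v)$ of $A$, a contradiction.

Thus $A$ expands $J$ in a block $W$ of $A$, and $I\subsetneq W$ by Lemma \ref{lem:blocks}\eqref{b1}. Symmetrically, $B$ expands $I$ in a block $V$ of $B$ with $J\subsetneq V$. By Lemma \ref{lem:blocks}\eqref{b2}, $I\Subset W$ and $J\Subset V$.

The interval $W$ is the union of a chain of blocks $aJ$ of groups $aBa^{-1}$. Each of them meets $V$, hence is comparable with $V$. So $V$ and $W$ are comparable, and by symmetry we may assume $V\subseteq W$. Then $B_V$ preserves $W$. This is clear if $V=W$. Otherwise $J\subseteq V\Subset W$ by Step 2, so $A$ expands $V$ in $W$ and Step 1 applies. Finally, some $b\in B_V$ satisfies $bI\supseteq J$. Lemma \ref{lem:descent} shows that $A$ expands its own block $I$ in $W$, which is absurd.

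Steps 2 and 3 together give (U).
\end{proof}

\begin{prop}\label{prop:compatible}
Any two c-ascendant subgroups of $G$ are compatible.
\end{prop}

\begin{proof}
By Lemma \ref{lem:join}, it suffices to show that a c-ascendant subgroup $A$ is compatible with its conjugates. Let $(H_\beta)$ be a c-series from $A$ to $G$. We prove by induction on $\beta$ that $A$ is compatible with $gAg^{-1}$ for all $g\in H_\beta$. Only the successor step needs an argument.

Let $g\in H_{\beta+1}$ and $B=gAg^{-1}$. The groups
\[A_0=A\cap gH_\beta g^{-1},\qquad B_0=B\cap H_\beta\]
have finite index in $A$ and $B$, so they are c-ascendant. For $b\in B_0$, the inductive hypothesis says that $A$ is compatible with $bAb^{-1}$. For $a\in A_0$, apply the inductive hypothesis to $g^{-1}ag\in H_\beta$ and conjugate by $g$. This shows that $B$ is compatible with $aBa^{-1}$. Both statements pass to finite-index subgroups, so Lemma \ref{lem:join} applies to $A_0$ and $B_0$. They are compatible, and hence so are $A$ and $B$.
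\end{proof}

Call a subgroup $A$ \emph{thin} if it is non-trivial and either has a global fixed point or has no minimal set. By a \emph{leaf} of $A$ we mean a bounded block of some $G$-conjugate of $A$.

\begin{cor}\label{cor:leaves}
Let $G$ be minimal and proximal, and let $A$ be a thin c-ascendant subgroup. The leaves of $A$ are pairwise unlinked and are permuted by $G$. Every compact subset of $\R$ lies in a leaf, and also in a bounded wandering interval of $A$. If $A$ is commensurated, then every leaf is a block of $A$.
\end{cor}

\begin{proof}
The first assertion follows from Proposition \ref{prop:compatible} and the last from Lemma \ref{lem:blocks}\eqref{b3}. If $A$ has no minimal set, the remaining one is Lemma \ref{lem:cover}. Suppose that $A$ has a fixed point. The components of its support are unlinked with the block $\R$ of $G$, so they are bounded. Hence the fixed set of $A$ is unbounded in both directions, which provides the wandering intervals. Each component is a leaf, and has $G$-translates containing any given compact set.
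\end{proof}

\section{Stability properties of $\cC$}\label{sec:stab}

In the next two subsections $G\le\Homeo$ is a countable recurrent group.

\subsection{Thin subgroups}

\begin{prop}\label{prop:thin}
If $G$ has a thin c-ascendant subgroup $A$, then all orbits of all finitely generated subgroups of $G$ are bounded.
\end{prop}

\begin{proof}
Suppose that $S\subseteq G$ is finite, symmetric and contains the identity, and that $x\in\R$ has unbounded $\langle S\rangle$-orbit. The map $m(y)=\max_{s\in S}s(y)$ is a homeomorphism with $m(y)\ge y$, and its inverse is $y\mapsto\min_{s\in S}s(y)$.

Let $L=(u,v)$ be a leaf containing the finite set $S\cdot x$. The leaves $sL$, $s\in S$, all contain $x$, so they form a chain. The largest of them is
\[L^+=(m^{-1}(u),m(v)).\]
Since $L$ is not $S$-invariant, $L\Subset L^+$. Define $L^{(0)}=L$ and $L^{(n+1)}=(L^{(n)})^+$. The union of these leaves contains the orbit of $x$, so it lies in no leaf. Hence every leaf containing $L$ is contained in some $L^{(n)}$, and the $L^{(n)}$ exhaust $\R$.

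After replacing $A$ by a conjugate, some block of $A$ contains $[x,m^2(x)]$. So there is $a\in A$ with $a(x)>m^2(x)$. As $m^2(y)=\max_{g\in S^2}g(y)$, Lemma \ref{lem:rec} shows that
\[Y=\{y: a(y)>m^2(y)\}\]
is unbounded. We will deduce that $Y$ is bounded.

\emph{Claim 1. There are a leaf $L\supseteq S\cdot x$ and $b\in\{a,a^{-1}\}$ such that $bL\supseteq L^+$.}

Take a leaf $M$ containing $S\cdot x$ and $a^{\pm1}(x)$, and write $M^{(n)}=(u_n,v_n)$. The leaves $a^{\pm1}M^{(n)}$ contain $x$, so they are comparable with $M^{(n+1)}$. For some $n\ge1$ there is a point $y\in Y$ in $[v_{n-1},v_n]$ or in $[u_{n+2},u_{n+1}]$. In the first case $a(v_n)\ge a(y)>m^2(y)\ge v_{n+1}$, so $aM^{(n)}\supseteq M^{(n+1)}$. In the second case $a(y)>u_n$, so $a^{-1}(u_n)<u_{n+1}$ and $a^{-1}M^{(n)}\supseteq M^{(n+1)}$. This proves the claim with $L=M^{(n)}$.

In particular $L$ is not wandering for $A$. Let $W$ be the interval that Lemma \ref{lem:hull} associates with $A$ and $L$. It is bounded by Corollary \ref{cor:leaves}. It is a block of $A$, because no block of $A$ crosses $L$. Moreover $b\in A_W$ and $L^+\subseteq bL\subseteq W$. Write $W^{(n+1)}=s_nW^{(n)}$ with $s_n\in S$, and put $A_0=A$ and $A_{n+1}=s_nA_ns_n^{-1}$. Then $W^{(n)}$ is a block of $A_n$.

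\emph{Claim 2. For every $n\ge0$, the group $A_W$ preserves $W^{(n)}$, and $A_n$ expands $L$ in $W^{(n)}$.}

This holds for $n=0$. If it holds for $n$, then $A_{n+1}$ expands $s_nL$ in $W^{(n+1)}$. Since $s_nL\subseteq L^+\subseteq W\Subset W^{(n+1)}$, it also expands $W$ there. Condition (S) for the compatible groups $A$ and $A_{n+1}$ shows that $A_W$ preserves $W^{(n+1)}$. In particular $b$ does. As $bL\supseteq s_nL$, Lemma \ref{lem:descent} shows that $A_{n+1}$ expands $L$ in $W^{(n+1)}$. This proves the claim.

Thus $a$ fixes the endpoints of every $W^{(n)}$. Each $y\notin W$ lies between two such endpoints of the form $t$ and $m(t)$, so $a(y)\le m(t)\le m(y)$. Hence $Y\subseteq W$, a contradiction.
\end{proof}

\subsection{Cocompact subgroups}

\begin{prop}\label{prop:minimal}
Let $A\le G$ be c-ascendant and irreducible, with a non-discrete minimal set $\Lambda$. Then $A$ is minimal and proximal.
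\end{prop}

\begin{proof}
Let $(H_\beta)$ be a c-series from $A$ to $G$. Suppose that $H_\beta$ preserves $\Lambda$, which is then its minimal set. For $g\in H_{\beta+1}$, Lemma \ref{lem:fi} shows that the unique minimal set of $H_\beta\cap gH_\beta g^{-1}$ equals both $\Lambda$ and $g\Lambda$. By induction $G$ preserves $\Lambda$, so $\Lambda=\R$.

Let $Z=\Cent(A)$. Suppose that $H_\beta$ centralizes $Z$, so that $\Cent(H_\beta)=Z$. By Lemma \ref{lem:fi} again, every $g\in H_{\beta+1}$ normalizes $Z$. If $Z$ is trivial or infinite cyclic, then $g$ centralizes it, since conjugation preserves the pointwise order. Otherwise we may take $Z$ to be the translation group, and then $g$ is affine. Neither $g$ nor $g^{-1}$ is a dilation, by Lemma \ref{lem:rec}. So $g$ is a translation and again centralizes $Z$. By induction $Z=\Cent(G)$, which is trivial. Hence $A$ is proximal.
\end{proof}

\begin{prop}\label{prop:discrete}
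Let $A\le G$ be c-ascendant and irreducible, with a closed discrete orbit. Then $A$ is generated by an element $a$ without fixed points, and every element of $G$ commutes with a positive power of $a$.
\end{prop}

\begin{proof}
The group $A$ acts on its discrete orbit through a surjection onto $\Z$. The kernel is c-ascendant and has fixed points. Some element of $A$ has an unbounded orbit, so Proposition \ref{prop:thin} forces the kernel to be trivial. This proves the first assertion. Choose coordinates in which $a(y)=y+1$.

Let $(H_\beta)$ be a c-series from $A$ to $G$. Suppose that every element of $H_\beta$ commutes with a positive power of $a$, and let $g\in H_{\beta+1}$. For a suitable $k\ge1$, the group $K=H_\beta\cap gH_\beta g^{-1}$ contains $b=ga^kg^{-1}$. Choose $l\ge1$ so that $a^l$ lies in $K$ and commutes with $b$. Every element of $K$ commutes with a positive power of $a$ and with a positive power of $b$. The abelian group $D=\langle a^l,b\rangle$ is therefore commensurated in $K$, hence c-ascendant in $G$.

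The group $D$ is irreducible and cocompact. Being abelian, it is not minimal and proximal. By Proposition \ref{prop:minimal} it has a closed discrete orbit, so it is cyclic by the first assertion. Thus $ga^pg^{-1}=a^q$ for some $p,q\ge1$, that is, $g(y+p)=g(y)+q$. If $p\neq q$, then $g$ or $g^{-1}$ is a dilation. Hence $p=q$, which completes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
The last three propositions give the following.

\begin{teo}\label{teo:structure}
Let $\varphi$ be a recurrent action of a countable group $G$, and let $H\le G$ be c-ascendant. Then one of the following holds:
\begin{enumerate}[label=(\arabic*),ref=\arabic*]
\item\label{s1} $\varphi(H)$ is trivial;
\item\label{s2} the restriction of $\varphi$ to $H$ is recurrent;
\item\label{s3} $\varphi(H)$ is generated by an element $a$ without fixed points, and every element of $\varphi(G)$ commutes with a positive power of $a$;
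\item\label{s4} $\varphi(H)$ is thin, and every finitely generated subgroup of $G$ has bounded orbits.
\end{enumerate}
\end{teo}

\begin{cor}\label{cor:dichotomy}
Let $G$ be countable, and let $H\le G$ satisfy condition \eqref{A1} or \eqref{A2} of Theorem \ref{A}. Then the restriction to $H$ of any recurrent action of $G$ is trivial or recurrent.
\end{cor}

\begin{proof}
Replace $G$ and $H$ by their images. In alternative \eqref{s3}, either condition makes $G$ finitely generated. A positive power of $a$ is then central, contradicting proximality. Under condition \eqref{A1}, alternative \eqref{s4} contradicts minimality.

It remains to exclude \eqref{s4} under condition \eqref{A2}. Write $G=\langle H,S\rangle$ with $S$ finite and symmetric. The group $H'=H\cap\bigcap_{s\in S}s^{-1}Hs$ has finite index in $H$, so $H=H'E$ for a finite set $E\subseteq H$. Take a leaf $L$ of $H$ that meets its image under each element of $S\cup E$, and let $W$ be the union of its $\langle S,E\rangle$-translates. Then $W$ is a bounded $\langle S,E\rangle$-invariant interval.

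These translates are pairwise unlinked, so every compact subset of $W$ lies in one of them. They are wandering for $H$ by Corollary \ref{cor:leaves}, and therefore so is $W$. Now $HW=H'W$, and $sH'W=sH's^{-1}W\subseteq HW$ for $s\in S$. Hence the open set $HW$ is $G$-invariant. It misses the endpoints of $W$, contradicting minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Corollary \ref{cor:dichotomy}, a recurrent action of $G$ gives a recurrent action of $H$ or of $G/\ncl H$. Apply Theorem \ref{teo:crit}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:A}]
\eqref{c1} Suppose that $G$ has a recurrent action. The first term of the series that acts non-trivially has the form $H_{\beta+1}$. By Corollary \ref{cor:dichotomy} its action is recurrent. This action is trivial on $H_\beta$, contradicting the hypothesis.

\eqref{c2} Write $K\wr Q=N\rtimes Q$ with $N=\bigoplus_{q\in Q}K_q$, and suppose that $\varphi$ is a recurrent action. Since $Q\in\cC$, Corollary \ref{cor:dichotomy} shows that $\varphi(N)$ is minimal and proximal, hence non-abelian. The groups $\varphi(K_q)$ are conjugate and commute pairwise. So they are non-abelian and pairwise distinct, and none of them is minimal and proximal. In particular $Q$ acts faithfully, so it is infinite.

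The subnormal subgroup $K_e$ must therefore satisfy alternative \eqref{s4}, and $Q$ has bounded orbits. Also $\varphi(K_e)$ has no fixed point, being a non-trivial normal subgroup of the minimal group $\varphi(N)$. By Lemma \ref{lem:cover} there are bounded intervals $U\subseteq V\subseteq U'$ such that $U,U'$ are $Q$-invariant and $V$ is a block of $\varphi(K_e)$. Choose $g\in N$ with $U'\Subset gU$, and $q\in Q$ such that $g$ centralizes $K_q$. Then $qV\Subset gqV$. But $qV$ is a component of the support of its stabilizer in $K_q$, and $g$ permutes these components. This is a contradiction.

\eqref{c3} The subgroup $H$ satisfies condition \eqref{A2} of Theorem \ref{A}, and the quotient by its normal closure is infinite cyclic or finite.
\end{proof}

\section{Extensions of countable groups}\label{sec:ext}

Fix a countable group $Q$, written as the union of finitely generated subgroups $\{e\}=Q_0\le Q_1\le\cdots$. A countable dense total order without endpoints is isomorphic to $\Q$, so any order-preserving action on it extends to an action on $\R$.

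\subsection{Proof of Theorem \ref{C}}

\begin{lema}\label{lem:plante}
Let $Q$ act on a non-empty countable totally ordered set $\Omega$ without endpoints, with every orbit unbounded in both directions. If each $Q_n$ fixes arbitrarily large points, then $(\bigoplus_\Omega\Z)\rtimes Q\notin\cC$.
\end{lema}

\begin{proof}
Order $P=\bigoplus_\Omega\Z$ by the sign of the last non-zero coordinate. This order is dense and has no endpoints, and it is preserved by the affine action of $P\rtimes Q$. Let $P_\omega$ be the convex subgroup of elements supported strictly below $\omega$. Between any two points of $P$ lies a coset of some $P_\omega$, and every bounded set lies in some $P_{\omega'}$. Since $qP_\omega=P_{q\omega}$, the resulting action on $\R$ is minimal and proximal.

Choose points $\omega_n\ge\omega_0$ with $\omega_n$ fixed by $Q_n$. The basis element $\delta_{\omega_n}$ commutes with $P\rtimes Q_n$, so the sequence $(\delta_{\omega_n})$ almost centralizes the action. It does not tend to the identity, since its terms send $0$ to $\delta_{\omega_n}\ge\delta_{\omega_0}>0$. Apply Theorem \ref{teo:crit}.
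\end{proof}

\begin{lema}\label{lem:nomin}
Suppose that for each $n$ there is an action of $Q$ on $\R$ with a point $x_n$ fixed by $Q_n$ but not by $Q$. Then $Q$ has an irreducible action with no minimal set.
\end{lema}

\begin{proof}
Let $\Omega$ be the orbit of $x=(x_n)$ under the product action. Two points of $\Omega$ differ in finitely many coordinates, and we order them by the last of these. Let $\Omega_n$ be the set of points that agree with $x$ in all coordinates $k\ge n$. These sets are convex and exhaust $\Omega$. Each translate of $\Omega_n$ is equal to it or disjoint from it, and some translate $q\Omega_n$ is disjoint from it. Then $\Omega_n$ lies between $q\Omega_n$ and $q^{-1}\Omega_n$, so it is bounded.

The action on the lexicographic product $\Omega\times\Q$ therefore gives an action on $\R$ with an exhaustion by bounded, wandering, non-invariant intervals. Such an action has no fixed point. It is not cocompact, since the orbit of an endpoint of a wandering interval avoids that interval.
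\end{proof}

\begin{lema}\label{lem:normal}
Let $N\unlhd G$ with $N,G/N\in\cC$. In any recurrent action of $G$, the subgroup $N$ satisfies alternative \eqref{s4} of Theorem \ref{teo:structure}.
\end{lema}

\begin{proof}
Alternatives \eqref{s1} and \eqref{s2} contradict the hypothesis. In alternative \eqref{s3}, the image of $G$ normalizes $\langle a\rangle$ and preserves its order. So it centralizes $a$, contradicting proximality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Abelian groups are in $\cC$, so \eqref{C1} implies \eqref{C2}.

Assume \eqref{C2}. Then the quotient $Q$ is in $\cC$. Suppose that $Q$ has an irreducible action with no minimal set. Each $Q_n$ preserves all sufficiently large blocks, so by Lemma \ref{lem:cover} it fixes arbitrarily large points. Hence some countable invariant set $\Omega\subseteq\R$ satisfies the hypotheses of Lemma \ref{lem:plante}. But $(\bigoplus_\Omega\Z)\rtimes Q$ is a quotient of $\Z^{(\infty)}\wr Q$, a contradiction. This proves \eqref{C3}.

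Assume \eqref{C3}, and suppose that $N\rtimes Q$ has a recurrent action, with $N\in\cC$. By Lemma \ref{lem:normal}, the image of $N$ is thin and each $Q_n$ has bounded orbits. If some $Q$-orbit $Q\cdot x$ were unbounded, say above, then the points $x_n=\sup Q_n\cdot x$ would satisfy the hypothesis of Lemma \ref{lem:nomin}, contradicting \eqref{C3}. So $Q\cdot0$ is bounded. By Corollary \ref{cor:leaves} it lies in a bounded interval $W$ that is wandering for $N$. For a small interval $I$ around $0$, the set $Q\cdot I$ is also bounded, and we may enlarge $W$ to contain it. Then the invariant open set $NQ\cdot I\subseteq NW$ misses the endpoints of $W$. This contradicts minimality and proves \eqref{C1}.
\end{proof}

\subsection{Periodic coloured orders}
Let $D$ be a non-empty countable set. A \emph{$D$-coloured order} is a countable dense total order $C$ without endpoints, with a map $\chi\colon C\to D$ all of whose fibers are dense. By the usual back-and-forth argument, which in this form goes back to Skolem, any two $D$-coloured orders are isomorphic. This applies in particular to open intervals of $C$.

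A \emph{period} is a colour-preserving automorphism $z$ of $C$ such that, for every $t\in C$, we have $z(t)>t$ and the intervals $[z^kt,z^{k+1}t)$, $k\in\Z$, cover $C$. Matching fundamental domains shows that any two $D$-coloured orders with periods are isomorphic. The isomorphism can be chosen to send a given point to any given point of the same colour.

The next lemma is a version of the standard fragmentation and displacement argument for homeomorphism groups. What matters is that the form of the identities does not depend on $f$.

\begin{lema}\label{lem:identities}
Let $\Gamma$ be the automorphism group of $(C,\chi,z)$. For every $f\in\Gamma$ there are $c\in\langle z\rangle$ and $f_i,g_i,r_i\in\Gamma$, $i=1,2$, such that $r_i^2=z$ and
\begin{equation}\label{eq:id}
f=cf_1f_2,\qquad g_if_ig_i^{-1}=f_i^2,\qquad [r_ig_ir_i^{-1},f_i]=e.
\end{equation}
\end{lema}

\begin{proof}
Call $h\in\Gamma$ \emph{small} if it is the identity on $[v,zu]$ for some $u<v<zu$. Fix $t\in C$. After multiplying $f$ by a power of $z$, we have $t\le f(t)<zt$. Choose $u<t$ and $v>f(t)$ with $v<zu$, and then $t'>t$ with $t',f(t')<v$. There is $f_1\in\Gamma$ equal to $f$ on $[t,t']$ and to the identity on $[v,zu]$. The element $f_2=f_1^{-1}f$ is the identity on $[t,t']$. Thus $f_1$ and $f_2$ are small.

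Now let $h$ be small, with $u,v$ as in the definition. On the convex hull of a non-trivial $h$-orbit, either $h$ and $h^2$ are both periods, or their inverses are. So $h$ and $h^2$ are conjugate on that hull. Choose such conjugacies on all the hulls inside $(u,v)$, extend them $z$-equivariantly, and use the identity elsewhere. This gives $g\in\Gamma$, supported in $\bigcup_kz^k(u,v)$, with $ghg^{-1}=h^2$.

Pick $u'\in(v,zu)$ with the colour of $u$, and an isomorphism $\rho\colon[u,u')\to[u',zu)$. Let $r\in\Gamma$ equal $\rho$ on $[u,u')$ and $z\rho^{-1}$ on $[u',zu)$. Then $r^2=z$, and $r$ maps $(u,v)$ into $(v,zu)$. So $rgr^{-1}$ and $h$ have disjoint supports and commute.
\end{proof}

We will use \eqref{eq:id} as follows: \emph{a homomorphism to a torsion-free group that kills $c$, $r_1^2$ and $r_2^2$ also kills $f$}. Indeed it kills $r_i$, so the images of $g_i$ and $f_i$ commute, and then $f_i$ and $f_i^2$ have the same image.

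\subsection{Proof of Theorem \ref{B}}
Assume \eqref{B2}, and suppose that an extension $G$ of $N\in\cC$ by $Q$ has a recurrent action. By Lemma \ref{lem:normal} and Corollary \ref{cor:leaves}, the leaves of $N$ are pairwise unlinked and wandering for $N$, and every compact set lies in one of them. Let $T$ be the set of $N$-orbits of leaves, with $[L]\le[L']$ if $nL\subseteq L'$ for some $n\in N$.

Because leaves are wandering, this relation is antisymmetric and has no maximal element. The elements above $[L]$ are represented by the leaves containing $L$, and these form a chain. Any two leaves lie in a third. So $T$ is a directed tree, and $Q$ acts on it. The action is focal because $G$ is minimal and proximal, and it is locally bounded by Lemma \ref{lem:normal}. This contradiction proves \eqref{B1}.

Condition \eqref{B1} with $N$ trivial gives $Q\in\cC$. The converse implication therefore follows from the next proposition.

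\begin{prop}
If $Q$ has a locally bounded focal action on a directed tree $T_0$, then there is an exact sequence $1\to N\to G\to Q\to1$ of countable groups with $N\in\cC$ and $G\notin\cC$.
\end{prop}

\begin{proof}
\emph{Step 1: completing the tree.} For a non-empty set $E\subseteq T_0$ that has an upper bound, let $E^\uparrow$ be its set of upper bounds. Ordered by reverse inclusion, the sets $E^\uparrow$ form a directed tree containing a copy of $T_0$. Any two of its elements have a least upper bound, or \emph{join}, namely $E^\uparrow\vee E'^\uparrow=(E\cup E')^\uparrow$. Each element lies between two elements of $T_0$, so the action of $Q$ is still focal.

Fix $v_0\in T_0$ and put $w_n=(Q_nv_0)^\uparrow$. Then $w_n\ge w_0$ and $Q_n$ fixes $w_n$. Let $T$ be the closure of $\bigcup_nQw_n$ under joins. It is a countable directed tree with joins, on which $Q$ acts focally. Focality implies that $T$ has no minimal element.

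A \emph{direction} at $w\in T$ is a class of the equivalence relation $u\vee v<w$ on $\{v:v<w\}$. Let $D_w$ be the set of directions at $w$. A \emph{branch} is a maximal chain. Branches are upward closed and have no least element, so a branch $b$ determines a direction $d_w(b)$ at each $w\in b$. If $b\ne b'$ are branches, $v\in b\setminus b'$ and $v'\in b'\setminus b$, then $b\cap b'=\{w:w\ge v\vee v'\}$. The directions of $b$ and $b'$ differ at $v\vee v'$ and agree above it.

Choose a countable $Q$-invariant set of branches $\cB=\{b_1,b_2,\dots\}$ covering $T$. Define the \emph{preferred direction} at $w$ by $d_w^0=d_w(b_i)$, where $i$ is least with $w\in b_i$. If $d_w(b_j)\neq d^0_w$, then $w=\min(b_i\cap b_j)$ for some $i<j$. Hence
\begin{equation}\label{eq:pref}
\text{for each }b\in\cB,\quad d_w(b)=d_w^0\ \text{ for all but finitely many }w\in b.
\end{equation}

\emph{Step 2: an uncountable extension.} Let $C=\Z\times(\{-\infty\}\cup\Q)$ with the lexicographic order. Put $o=(0,-\infty)$ and $z(k,t)=(k+1,t)$. For each $w$, choose a $D_w$-colouring $\chi'_w$ of $\Q$ with period $t\mapsto t+1$. Colour $C$ by
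\[\chi_w(k,-\infty)=d_w^0,\qquad \chi_w(k,t)=\chi'_w(t)\quad(t\in\Q).\]
Then $z$ is a period of $(C,\chi_w)$. Call an order automorphism of $C$ \emph{special} if it fixes each $(k,-\infty)$ and otherwise has the form $(k,t)\mapsto(k,h(t))$, where $h$ is an automorphism of $\Q$ commuting with $t\mapsto t+1$. The special automorphisms form a group. They fix $o$, and they commute with $z$ and with the special automorphism $\sigma$ given by $h(t)=t+1$.

Let $\mathbf G$ be the set of pairs $(q,(f_w)_{w\in T})$, with $q\in Q$, such that:
\begin{itemize}
\item $f_w$ is an order automorphism of $C$ commuting with $z$, and $\chi_{qw}\circ f_w=q\circ\chi_w$;
\item for each $b\in\cB$, the map $f_w$ is special for all but finitely many $w\in b$.
\end{itemize}
It is a group under $(q,(f_w))(q',(f'_w))=(qq',(f_{q'w}f'_w))$.

The projection $\mathbf G\to Q$ is onto. Indeed, given $q$, maps $f_w$ satisfying the first condition exist by uniqueness of coloured orders with periods. The same fact, applied to $\Q$, lets us take $f_w$ special whenever $qd_w^0=d^0_{qw}$. By \eqref{eq:pref} for $b$ and $qb$, this equality holds for all but finitely many $w\in b$.

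Let $\mathbf N$ be the kernel of the projection. Let $\mathbf N_0\le\mathbf N$ consist of the elements with finitely many non-trivial coordinates on each $b\in\cB$. Let $\mathbf N_1\le\mathbf N$ consist of those whose coordinates are all special. Separating the non-special coordinates from the special ones gives $\mathbf N=\mathbf N_0\mathbf N_1$.

\emph{Step 3: a countable extension with kernel in $\cC$.} Let $f\in\mathbf N_0$. Apply Lemma \ref{lem:identities} to $(C,\chi_w,z)$ in each non-trivial coordinate of $f$, and use the identity in the other coordinates. This gives $c,f_i,g_i,r_i\in\mathbf N_0$ satisfying \eqref{eq:id}. All coordinates of $c$ and $r_i^2$ are powers of $z$, so these elements are central in $\mathbf N$.

Let $f\in\mathbf N_1$. Apply the lemma to $(\Q,\chi'_w,t\mapsto t+1)$ in each coordinate. This gives $c,f_i,g_i,r_i\in\mathbf N_1$ satisfying \eqref{eq:id}. All coordinates of $c$ and $r_i^2$ are now powers of $\sigma$, so their commutators with elements of $\mathbf N$ lie in $\mathbf N_0$.

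Let $z_w\in\mathbf N_0$ have coordinate $z$ at $w$ and trivial coordinates elsewhere. By closing off countably many times, we obtain a countable subgroup $G\le\mathbf G$ mapping onto $Q$ such that $N=G\cap\mathbf N$ has the following properties:
\begin{enumerate}[label=(\alph*),ref=\alph*]
\item\label{ga} $N$ contains every $z_w$. Whenever $\chi_w(t)=\chi_w(t')$, it contains an element whose $w$-coordinate sends $t$ to $t'$ and whose other coordinates are trivial.
\item\label{gb} $N=(N\cap\mathbf N_0)(N\cap\mathbf N_1)$. For each $f$ in one of these two factors, $N$ contains elements $c,f_i,g_i,r_i$ as above.
\end{enumerate}

Suppose that $\psi$ is a minimal proximal action of $N$. Its image is torsion-free and has trivial centre. By the remark after Lemma \ref{lem:identities}, $\psi$ is trivial on $N\cap\mathbf N_0$. The elements $c$ and $r_i^2$ attached to any $f\in N\cap\mathbf N_1$ then have central, hence trivial, images. So $\psi$ is also trivial on $N\cap\mathbf N_1$, and thus on $N$, which is absurd. By Theorem \ref{teo:crit}, $N\in\cC$.

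\emph{Step 4: an action of $G$ on the line.} Let $X$ be the set of pairs $(b,\xi)$, where $b\in\cB$ and $\xi\colon b\to C$ satisfies $\chi_w(\xi(w))=d_w(b)$ for all $w\in b$ and $\xi(w)=o$ for all but finitely many $w$. This set is countable, and every $b\in\cB$ occurs by \eqref{eq:pref}.

For distinct $x=(b,\xi)$ and $x'=(b',\xi')$, the set of $w\in b\cap b'$ with $\xi(w)\ne\xi'(w)$ is finite. It is non-empty, since it contains $\min(b\cap b')$ when $b\ne b'$. Let $\Delta(x,x')$ be its largest element, and declare $x<x'$ if $\xi<\xi'$ at $\Delta(x,x')$. If $x<x'$ and $x'<x''$, then $\Delta(x,x')$ and $\Delta(x',x'')$ both lie in $b'$. Comparing the three functions at the larger of the two shows that $x<x''$ and that this larger element is $\Delta(x,x'')$. So $X$ is totally ordered. The group $G$ acts on it by
\[(q,(f_w))\cdot(b,\xi)=(qb,\xi'),\qquad \xi'(qw)=f_w(\xi(w)).\]
This is well defined because special maps fix $o$, and it preserves the order.

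For $x=(b,\xi)$ and $w\in b$, the \emph{cylinder} of level $w$ through $x$ is the convex set of all $(b',\xi')$ such that $w\in b'$ and $\xi'=\xi$ strictly above $w$. Any two points lie in a common cylinder. A cylinder of level $v$ lies in a cylinder of level $w$ for each $w\ge v$.

Between any two points $x=(b,\xi)<x'=(b',\xi')$ there is a cylinder. To find one, let $w=\Delta(x,x')$, replace $\xi(w)$ by a point of the same colour in $(\xi(w),\xi'(w))$, and take a cylinder of level less than $w$ through the resulting point. Thus $X$ is densely ordered. It has no endpoints, since $z_w^{-1}x<x<z_wx$ for $w\in b$. We obtain an action $\varphi$ of $G$ on $\R$.

By \eqref{ga}, $N$ is transitive on the cylinders of each level. An element projecting to $q$ sends cylinders of level $w$ to cylinders of level $qw$. Since $Q$ acts focally, any cylinder has a $G$-translate containing any other. Hence $\varphi$ is minimal and proximal.

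Finally, $z_{w_n}$ commutes with the preimage of $Q_n$ in $G$, so $(\varphi(z_{w_n}))_n$ almost centralizes $\varphi$. If $x=(b,\xi)$ with $w_0\in b$, then $z_{w_n}x\ge z_{w_0}x>x$ for all $n$. The sequence does not tend to the identity, and $G\notin\cC$ by Theorem \ref{teo:crit}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
Closure under extensions follows by applying condition \eqref{B1} of Theorem \ref{B} twice. Finitely generated groups in $\cC$ satisfy condition \eqref{B2}. So do torsion groups, since they act trivially on $\R$ and an inequality $qw>w$ forces $q$ to have infinite order. An abelian group of finite torsion-free rank is an extension of some $\Z^r$ by a torsion group.

If $Q$ is abelian of infinite rank, then for each $n$ there is a non-zero homomorphism $Q\to\Q$ vanishing on $Q_n$. Applying Lemma \ref{lem:nomin} to the corresponding actions by translations, and then Theorem \ref{C}, gives $\Z^{(\infty)}\wr Q\notin\cC$.
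\end{proof}

\section{Examples}\label{sec:examples}

\begin{ejm}[The normal closure need not be in $\cC$]
Consider the Brin--Navas group $G=\langle f,w_0\rangle$ (\cite{Brin,Navas}, see also \cite[Section 6]{BGM}). Here $f(y)=2y$, and $w_0$ has support $I=(-1,1)$ and sends $-1/2$ to $1/2$. Put $w_n=f^nw_0f^{-n}$, $H=\langle w_n:n\le0\rangle$ and $L=\langle w_n:n\ge1\rangle$.

The group $f^{-1}Hf$ is supported in a fundamental domain of $w_0$. Hence $H\cong H\wr\Z$, and $H\in\cC$ by Corollary \ref{cor:A}\eqref{c2}. Likewise $\ncl H=(\bigoplus_\Omega H)\rtimes L$, where $\Omega$ is the ordered set of the pairwise disjoint $L$-translates of $I$. So $H$ is subnormal and $G/\ncl H\cong\Z$, and Theorem \ref{A} applies.

However, $\ncl H$ maps onto $(\bigoplus_\Omega\Z)\rtimes L$, and finitely generated subgroups of $L$ have bounded support. By Lemma \ref{lem:plante}, $\ncl H\notin\cC$. Moreover $H$ contains no non-trivial commensurated subgroup of $G$, since the support of such a subgroup would be bounded and $G$-invariant.
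\end{ejm}

\begin{ejm}[Descending chains]
Let $F_2=\langle a,b\rangle$, with lower central series $(\gamma_n)$. The subgroup $H=\langle a\rangle$ is the intersection of the groups $\langle a\rangle\gamma_n$, each of which is normal in the preceding one. Both $H$ and $F_2/\ncl H$ are cyclic, but $F_2\notin\cC$.
\end{ejm}

\begin{ejm}[A commensurated subgroup with trivial quotient]
Let $a(y)=y+1$, let $G_k$ be the group of dyadic piecewise affine homeomorphisms of $\R$ that commute with $a^{2^k}$, and let $G=\bigcup_kG_k$. This countable group is minimal and proximal, and it is almost centralized by $(a^{2^k})_k$. So $G\notin\cC$.

The subgroup $H=\langle a\rangle$ is commensurated. For $k\ge1$, the group $G_k/\langle a^{2^k}\rangle$ is Thompson's simple group $T$ (see \cite{CFP}), and the image of $a$ in it is non-trivial. Hence $\ncl H=G$. This also shows that alternative \eqref{s3} of Theorem \ref{teo:structure} occurs. Alternative \eqref{s4} occurs in Lemma \ref{lem:plante}.
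\end{ejm}

\end{document}
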